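# Stable processes and a short proof of the Gardella–Thiel theorem on group $L^p$-operator algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gardella and Thiel proved that, for every locally compact group $G$ and $1\le p\le q\le 2$, the identity of $L^1(G)$ extends to a contraction $F^p(G)\to F^q(G)$. We prove this with one construction, the $q$-stable analogue of the Gaussian action. It requires no extension theorem for isometries and no reduction to second countable groups. The argument also shows that the map is always injective and, for $p\ne q$, is surjective only when $G$ is finite. Gardella and Thiel obtained these two statements for amenable groups. We also give a direct proof of their characterization of amenability.

## 1. Introduction

Let $G$ be a locally compact Hausdorff group with a left Haar measure. Scalars are complex. We make no separability or $\sigma$-finiteness assumptions.

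A *representation* $\pi$ of $G$ is a strongly continuous action by linear isometries on a Banach space. Its integrated form is $\pi(f)=\int f(s)\pi(s)\,ds$. It is standard that these integrated forms are exactly the nondegenerate contractive representations of $L^1(G)$. We write $\lambda_p$ for the left regular representation on $L^p(G)$, and $(u_i)$ for an approximate identity of probability densities with supports shrinking to the identity $e$.

For $1\le p<\infty$, the algebra $F^p(G)$ is the completion of $L^1(G)$ in the norm
$$\|f\|_{F^p}=\sup\{\|\pi(f)\|:\ \pi\text{ is a representation on an }L^p\text{-space}\}.$$
In particular $F^2(G)=C^*(G)$. Using closed subspaces, quotients, or quotients of closed subspaces of $L^p$-spaces gives $F^p_S(G)$, $F^p_Q(G)$ and $F^p_{QS}(G)$. The norm $\|\lambda_p(f)\|$ gives $F^p_\lambda(G)$.

A bounded linear map between such completions is *canonical* if it extends the identity of $L^1(G)$. Canonical maps are homomorphisms with dense range, and every diagram of canonical maps commutes.

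**Theorem A.** *Let $G$ be any locally compact group, and let $1\le p\le q\le2$ or $2\le q\le p<\infty$.*

- **(a)** *There is a canonical contraction $\gamma_{p,q}\colon F^p(G)\to F^q(G)$.*
- **(b)** *Canonically and isometrically, $F^q_S(G)=F^q(G)$ if $q\le2$, and $F^q_Q(G)=F^q(G)$ if $q\ge2$.*
- **(c)** *The map $\gamma_{p,q}$ is injective.*
- **(d)** *If $p\neq q$, then $\gamma_{p,q}$ is surjective if and only if $G$ is finite.*

**Theorem B.** *Let $1<p<\infty$. Consider the four algebras $F^p(G)$, $F^p_S(G)$, $F^p_Q(G)$, $F^p_{QS}(G)$ and the following statements.*

- **(i)** *$G$ is amenable.*
- **(ii)** *The canonical map from each of the four algebras to $F^p_\lambda(G)$ is an isometric isomorphism.*
- **(iii)** *At least one of these four maps is an isomorphism.*
- **(iv)** *All four Banach algebras are amenable.*
- **(v)** *At least one of them is amenable.*

*Then (i)⇔(ii)⇔(iii)⇒(iv)⇒(v). If $G$ is discrete, all five statements are equivalent.*

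### Previously known proofs

Parts (a) and (b) of Theorem A are Theorem 2.30 of Gardella and Thiel [GT], including its commutative diagram. Their proof has five stages:

1. an ultrapower embedding of $L^q$-spaces into $L^p$-spaces;
2. Hardin's theorem [Ha1] on extending isometries of subspaces of $L^p$;
3. automatic continuity of measurable homomorphisms between Polish groups;
4. the Kakutani–Kodaira theorem, to pass from second countable to $\sigma$-compact groups;
5. induced representations, to pass to arbitrary groups.

Parts (c) and (d) are proved for amenable $G$ in [GT, Corollary 3.20]. The proof of (d) there uses Herz's theorem that pseudomeasures and convolvers coincide for amenable groups, and the noninclusion theorem of Cowling and Fournier [CF].

I know of no other proof of (a) for general $G$. The closest later work is by Elkiær [E], who proves the weaker inequality for the symmetrized norms $\max(\|f\|_{F^p},\|f\|_{F^{p'}})$, where $p'$ is the conjugate exponent. She uses the Banach–Lamperti theorem, Stein interpolation and the Gaussian functor, and refers to [GT] for (a) itself.

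Theorem B is the theorem displayed in the introduction of [GT]. It is deduced there from results of Runde and of Neufang–Runde on $p$-Fourier–Stieltjes algebras, Johnson's theorem on $L^1(G)$, Theorem A(a), and the $C^*$-algebraic characterization of amenability.

### What is new

The main contribution is the proof of Theorem A: the proposition in Section 2 replaces all five stages above. To my knowledge, (c) and (d) without amenability are also new. So is formula (5) below, which computes the norm of $F^q(G)$ from probability-preserving actions alone.

The ingredients are classical. Stable laws were used to embed $L^q$ in $L^p$ by Bretagnolle, Dacunha-Castelle and Krivine [BDK], following Lévy and Schoenberg. The connection between stationary stable processes and groups of isometries appears in [Ha2, K]. For $q=2$ our construction is the usual Gaussian action; compare [MS, Proposition 3.1]. The useful observation is that the law of the stable process indexed by the whole space depends only on the norm. Every isometry of the space therefore already acts on the probability space, and nothing has to be extended.

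For (d) we use Rudin–Shapiro measures, an idea taken from [CF], and prove the required estimate directly. Theorem B is proved by classical arguments, which are credited and given in full in Section 4.

No result of [GT] is used. Beyond basic measure theory and functional analysis, (a) needs only Bochner's theorem on $\mathbb C^n$ and Kolmogorov's extension theorem. Parts (b)–(d) add the Riesz–Thorin theorem. Theorem B needs Reiter's condition and the uniform convexity of $L^p$. The identity $F^p_S(G)=F^p(G)$ for non-even $p>2$ and its dual, also proved in [GT], belong to neither theorem and are not reproved here.

## 2. The stable action

A measure-preserving action of $G$ on a probability space $(\Omega,\mathbb P)$ defines isometries of $L^r(\Omega)$ by
$$(\kappa_r(s)\Phi)(\omega)=\Phi(s^{-1}\omega).$$
We call it a *probability action* if $\kappa_r$ is strongly continuous for every $1\le r<\infty$. No joint measurability is required, since $\kappa_r(f)\Phi$ is a vector-valued integral in $L^r(\Omega)$. The inclusion $L^r(\Omega)\subseteq L^1(\Omega)$ is continuous and equivariant, so $\kappa_r(f)$ is the restriction of $\kappa_1(f)$.

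**Proposition.** *Let $1<q\le2$, and let $\pi$ be a representation of $G$ on a closed subspace $E$ of a space $L^q(\mu)$. There is a probability action such that, for every $1\le p<q$, the representation $\pi$ is isometrically equivalent to a subrepresentation of $\kappa_p$.*

**Proof.** For $0<r<2$ there is a measure $d\nu_r(w)=c_r|w|^{-2-r}\,dw$ on $\mathbb C$, where $dw$ is area measure and $c_r>0$, such that
$$|z|^r=\int_{\mathbb C}\bigl(1-\cos\operatorname{Re}(wz)\bigr)\,d\nu_r(w)\qquad(z\in\mathbb C).\tag{1}$$
Indeed, the integral is finite and positive at $z=1$, and the substitution $w\mapsto w/z$ gives its dependence on $z$.

*Step 1: the function $e^{-\|\xi\|^q}$ is positive definite on the additive group $L^q(\mu)$.* Positive definite functions are closed under positive linear combinations, products and pointwise limits, and hence under exponentiation. For $q<2$ and $t\ge0$, formula (1) shows that $e^{-t|z|^q}$ is the limit, as $\varepsilon\to0$, of positive multiples of
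$$\exp\Bigl(t\int_{|w|>\varepsilon}\cos\operatorname{Re}(wz)\,d\nu_q(w)\Bigr).$$
It is therefore positive definite on $\mathbb C$. Letting $q\uparrow2$ covers $q=2$.

Now fix disjoint sets $A_1,\dots,A_n$ of finite measure. On the space of functions $\xi=\sum z_k1_{A_k}$ we have $e^{-\|\xi\|^q}=\prod_k e^{-\mu(A_k)|z_k|^q}$, which is positive definite. Any finite family in $L^q(\mu)$ can be approximated within one such space, so the claim follows.

*Step 2: the probability space.* Give $\Omega=\mathbb C^E$ the product $\sigma$-algebra, and let $Z_\xi(\omega)=\omega(\xi)$. There is a unique probability measure $\mathbb P$ on $\Omega$ such that
$$\mathbb E\exp\Bigl(i\operatorname{Re}\sum_{k=1}^n w_kZ_{\xi_k}\Bigr)=\exp\Bigl(-\Bigl\|\sum_{k=1}^n w_k\xi_k\Bigr\|^q\Bigr)\tag{2}$$
for all $n$, all $\xi_k\in E$ and all $w_k\in\mathbb C$. Indeed, by Step 1 and Bochner's theorem, the right side, as a function of $w$, is the characteristic function of a unique probability measure on $\mathbb C^n$. Setting some $w_k$ equal to zero shows that these measures are consistent. Kolmogorov's extension theorem, which holds for arbitrary index sets, gives $\mathbb P$.

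*Step 3: the embedding.* By (2), the variable $Z_{a\xi+\eta}-aZ_\xi-Z_\eta$ has characteristic function $1$, so it vanishes almost surely. For $1\le p<q$, formulas (1) and (2) and Tonelli's theorem give
$$\mathbb E|Z_\xi|^p=\int_{\mathbb C}\bigl(1-e^{-|w|^q\|\xi\|^q}\bigr)\,d\nu_p(w)=C_p\|\xi\|^p.\tag{3}$$
Here $C_p=\int(1-e^{-|w|^q})\,d\nu_p(w)$ is positive, and it is finite because $p<q$. Thus $\xi\mapsto C_p^{-1/p}Z_\xi$ is a linear isometry of $E$ into $L^p(\Omega)$.

*Step 4: the action.* Let $G$ permute the coordinates of $\Omega$:
$$(s\omega)(\xi)=\omega(\pi(s)^{-1}\xi).$$
The right side of (2) does not change when $\pi(s)$ is applied to every $\xi_k$. By uniqueness, the action preserves $\mathbb P$. Moreover $\kappa_p(s)Z_\xi=Z_{\pi(s)\xi}$, so the embedding is equivariant.

*Step 5: continuity.* Fix $1\le r<\infty$ and put $\chi_\xi=\exp(i\operatorname{Re}Z_\xi)$. These functions span a dense subspace of $L^r(\Omega)$. To see this, let $h\in L^{r'}(\Omega)$ annihilate them. By linearity of $\xi\mapsto Z_\xi$, every finite-dimensional marginal of the measure $h\,d\mathbb P$ has zero Fourier transform. This measure thus vanishes on cylinder sets, and $h=0$.

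By (3) with $p=1$,
$$\|\kappa_r(s)\chi_\xi-\chi_\xi\|_r^r\le 2^{r-1}\,\mathbb E|Z_{\pi(s)\xi}-Z_\xi|=2^{r-1}C_1\|\pi(s)\xi-\xi\|,$$
which tends to $0$ as $s\to e$. Since the $\kappa_r(s)$ are isometries, $\kappa_r$ is strongly continuous. ∎

## 3. Proof of Theorem A

**Reduction to exponents at most 2.** If $\pi$ is a representation on a reflexive space $E$, then $\pi'(s)=\pi(s^{-1})'$ is a representation on $E'$. Its strong continuity is clear on the vectors $\pi(f)'\eta$. These separate the points of $E$, so by reflexivity they span a dense subspace of $E'$.

Put $\check f(s)=\Delta(s)^{-1}f(s^{-1})$, where $\Delta$ is the modular function. Then $\pi'(\check f)=\pi(f)'$. Hence, for $1<p<\infty$,
$$\|f\|_{F^p}=\|\check f\|_{F^{p'}},\qquad \|f\|_{F^p_Q}=\|\check f\|_{F^{p'}_S}.$$
The map $f\mapsto\check f$ is a linear bijection of $L^1(G)$ that does not depend on $p$. It therefore suffices to treat $1\le p\le q\le2$.

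**(a)** We may assume $p<q$. For any representation $\pi$ on a closed subspace of an $L^q$-space, the Proposition gives
$$\|\pi(f)\|\le\|\kappa_p(f)\|\le\|f\|_{F^p}.\tag{4}$$
Taking the supremum over $\pi$ proves (a).

**(b)** For $q=1$ we have $\|\lambda_1(f)\|\ge\lim_i\|f*u_i\|_1=\|f\|_1$. Thus $F^1_S(G)=F^1(G)=L^1(G)$.

Let $q>1$. The action in (4) does not depend on $p$. Applying the Riesz–Thorin theorem with $1/p=(1-\theta)+\theta/q$, we get
$$\|\pi(f)\|\le\|\kappa_p(f)\|\le\|f\|_1^{1-\theta}\,\|\kappa_q(f)\|^\theta\qquad(0<\theta<1).$$
Letting $\theta\to1$ gives $\|\pi(f)\|\le\|\kappa_q(f)\|$. Since also $\|\kappa_q(f)\|\le\|f\|_{F^q}\le\|f\|_{F^q_S}$ for every probability action, we conclude that
$$\|f\|_{F^q_S}=\|f\|_{F^q}=\sup_{\text{probability actions}}\|\kappa_q(f)\|\qquad(1<q\le2).\tag{5}$$

**(c)** If $p=1$, then $\gamma_{p,q}$ is the inclusion of $L^1(G)$ in its completion $F^q(G)$. Let $p>1$. For any probability action and any $\Phi\in L^q(\Omega)\subseteq L^p(\Omega)$,
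$$\kappa_p(a)\Phi=\kappa_q(\gamma_{p,q}(a))\Phi\qquad(a\in F^p(G)).$$
Indeed, both sides are continuous in $a$ with values in $L^p(\Omega)$, and they agree on $L^1(G)$.

Since $L^q(\Omega)$ is dense in $L^p(\Omega)$, the equation $\gamma_{p,q}(a)=0$ forces $\kappa_p(a)=0$ for every probability action. Formula (5) at the exponent $p$ extends by continuity to $F^p(G)$, so $a=0$.

**(d)** If $G$ is finite, both algebras equal $L^1(G)$ as vector spaces. Suppose that $G$ is infinite, $p<q$, and $\gamma_{p,q}$ is surjective. By (c) and the open mapping theorem, there is a constant $K$ with
$$\|\lambda_p(f)\|\le\|f\|_{F^p}\le K\|f\|_{F^q}\qquad(f\in L^1(G)).\tag{6}$$

Define measures $P_n,Q_n$ with a common finite support $S_n$ by $P_0=Q_0=\delta_e$ and
$$P_{n+1}=P_n+\delta_{s_n}*Q_n,\qquad Q_{n+1}=P_n-\delta_{s_n}*Q_n,$$
where $s_n\notin S_nS_n^{-1}$. The sets $S_n$ and $s_nS_n$ are disjoint, so $P_n$ has $2^n$ atoms, each of mass $\pm1$.

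Concavity and subadditivity of $t\mapsto t^{q/2}$ give
$$|x+y|^q+|x-y|^q\le2(|x|^2+|y|^2)^{q/2}\le2(|x|^q+|y|^q).$$
By integration and induction, every representation $\pi$ on an $L^q$-space satisfies
$$\|\pi(P_n)\xi\|^q+\|\pi(Q_n)\xi\|^q\le2^{n+1}\|\xi\|^q.$$
Hence $\|P_n*u_i\|_{F^q}\le2^{(n+1)/q}$.

Choose a compact neighbourhood $V$ of $e$ whose translates $sV$, $s\in S_n$, are disjoint. By (6),
$$2^{n/p}\|1_V\|_p=\|P_n*1_V\|_p=\lim_i\|P_n*u_i*1_V\|_p\le K\,2^{(n+1)/q}\|1_V\|_p.$$
This is false for large $n$, because $p<q$. ∎

## 4. Proof of Theorem B

This section is independent of Sections 2 and 3. We write $\lambda(s)$ for left translation of functions on $G$.

The group $G$ is amenable if $L^\infty(G)$ has a left invariant mean. In that case Reiter's condition holds [BHV, Theorem G.3.1]: there is a net of probability densities $g_j\in C_c(G)$ with $\|\lambda(s)g_j-g_j\|_1\to0$ uniformly on compact sets. Consequently,
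$$\int|f(s)|\,\|\lambda(s)g_j-g_j\|_1^\alpha\,ds\to0\qquad(f\in L^1(G),\ \alpha>0).\tag{7}$$

For Banach algebras we use Johnson's formulation [J]. An algebra $A$ is amenable if it has a *bounded approximate diagonal*. This is a bounded net $(m_i)$ in the projective tensor product $A\widehat\otimes A$ with $a\cdot m_i-m_i\cdot a\to0$ and $\operatorname{mult}(m_i)a\to a$ for all $a\in A$.

The implications (ii)⇒(iii) and (iv)⇒(v) are trivial.

**(i)⇒(ii).** We use the transference argument of Calderón, Herz and Coifman–Weiss; see [CW]. Let $\pi$ be a representation on $E=M/N$, where $N\subseteq M\subseteq L^p(X)$ are closed subspaces. Let $\Lambda$ be left translation on the Bochner space $L^p(G;E)$. Then
$$\|\Lambda(f)\|\le\|\lambda_p(f)\|.$$
For $E=L^p(X)$, this follows from Fubini's theorem applied to simple $E$-valued functions, which have $\sigma$-finite support in $G\times X$. It passes to $M$ by restriction. It passes to $M/N$ because a simple $M/N$-valued function lifts to a simple $M$-valued function of arbitrarily close norm.

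Put $h=g_j^{1/p}$, and define an isometry $W\colon E\to L^p(G;E)$ by $(W\xi)(t)=h(t)\pi(t^{-1})\xi$. Then
$$(\Lambda(s)W\xi-W\pi(s)\xi)(t)=\bigl(h(s^{-1}t)-h(t)\bigr)\pi(t^{-1}s)\xi.$$
Since $|x^{1/p}-y^{1/p}|^p\le|x-y|$ for $x,y\ge0$, this function has norm at most $\|\lambda(s)g_j-g_j\|_1^{1/p}\|\xi\|$. Integrating against $f$ gives
$$\|\pi(f)\|\le\|\lambda_p(f)\|+\int|f(s)|\,\|\lambda(s)g_j-g_j\|_1^{1/p}\,ds.$$
By (7), $\|f\|_{F^p_{QS}}\le\|\lambda_p(f)\|$. All four norms lie between $\|\lambda_p(f)\|$ and $\|f\|_{F^p_{QS}}$, so (ii) follows.

**(iii)⇒(i).** We use Day's convexity argument [D]. The trivial representation on $\mathbb C$ belongs to all four classes, so (iii) gives a constant $K$ with $|\int f|\le K\|\lambda_p(f)\|$. Applying this to convolution powers shows that $\|\lambda_p(f)\|=1$ for every probability density $f$.

Fix a probability density $u$ and a finite set $S\subseteq G$ containing $e$. Take $f=|S|^{-1}\sum_{s\in S}\lambda(s)u$, and choose unit vectors $\xi_n\in L^p(G)$ with $\|f*\xi_n\|_p\to1$. The vectors $\eta_n=u*\xi_n$ satisfy
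$$\|\eta_n\|_p\le1,\qquad\Bigl\|\sum_{s\in S}\lambda(s)\eta_n\Bigr\|_p\to|S|.$$
Thus $\|\eta_n\|_p\to1$, and $\|\eta_n+\lambda(s)\eta_n\|_p\to2$ for $s\in S$. Uniform convexity gives $\|\lambda(s)\eta_n-\eta_n\|_p\to0$. By the mean value theorem and Hölder's inequality,
$$\bigl\|\lambda(s)|\eta_n|^p-|\eta_n|^p\bigr\|_1\le2p\,\|\lambda(s)\eta_n-\eta_n\|_p\to0\qquad(s\in S).$$
Normalizing and letting $S$ grow, we obtain a net of probability densities that is asymptotically invariant under each $s\in G$. Any weak\* cluster point in $L^\infty(G)'$ is a left invariant mean.

**(i)⇒(iv).** We construct an approximate diagonal for $L^1(G)$; its existence is Johnson's theorem, and explicit constructions of this kind appear in [S]. Given $j$ and a neighbourhood $U$ of $e$, choose a probability density $u$ with compact support $V$ so small that $sV^2s^{-1}\subseteq U$ for all $s\in\operatorname{supp}g_j$. Put
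$$m_{j,U}=\int g_j(s)\,(\delta_s*u)\otimes(u*\delta_{s^{-1}})\,ds.$$
Then $\|m_{j,U}\|\le1$. The element $\operatorname{mult}(m_{j,U})$ is a probability density vanishing off $U$, so these elements form an approximate identity. A change of variable gives
$$\delta_t\cdot m_{j,U}-m_{j,U}\cdot\delta_t=\int\bigl(g_j(t^{-1}s)-g_j(s)\bigr)\,(\delta_s*u)\otimes(u*\delta_{s^{-1}t})\,ds,$$
which has norm at most $\|\lambda(t)g_j-g_j\|_1$. Integrating against $f(t)$ and using (7) shows that $(m_{j,U})$ is a bounded approximate diagonal. The algebra $L^1(G)$ maps contractively and with dense range into each of the four algebras, so the image of this net is a bounded approximate diagonal for each.

**(v)⇒(i) for discrete $G$.** We use Bunce's argument [B]; its adaptation to $F^p_\lambda(G)$ is noted in [CGZ]. Let $A$ be one of the four algebras, with a bounded approximate diagonal $(m_i)$. It has unit $\delta_e$ and acts contractively on $\ell^p(G)$ through $\lambda_p$. The functional $\tau(a)=(\lambda_p(a)\delta_e)(e)$ satisfies $\tau(ab)=\tau(ba)$ on $\ell^1(G)$, and hence on $A$.

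For $m=\sum_k a_k\otimes b_k\in A\widehat\otimes A$ and a bounded operator $T$ on $\ell^p(G)$, put
$$\phi_m(T)=\sum_k\bigl(\lambda_p(b_k)\,T\,\lambda_p(a_k)\delta_e\bigr)(e).$$
Then $\|\phi_m\|\le\|m\|$, and
$$\phi_m(1)=\tau(\operatorname{mult}m),\qquad\phi_m\bigl(T\lambda(s)-\lambda(s)T\bigr)=\phi_{\delta_s\cdot m-m\cdot\delta_s}(T).$$
A weak\* cluster point $\phi$ of $(\phi_{m_i})$ therefore satisfies $\phi(1)=1$ and $\phi(\lambda(s)T\lambda(s)^{-1})=\phi(T)$.

Restricting $\phi$ to multiplication operators gives a left invariant, finitely additive complex measure $\nu(B)=\phi(1_B)$ on the subsets of $G$. Its total variation is also finitely additive and left invariant, and $1\le|\nu|(G)\le\|\phi\|$. Hence $|\nu|/|\nu|(G)$ defines a left invariant mean. ∎

## References

- **[B]** J. W. Bunce, *Finite operators and amenable $C^\ast$-algebras*, Proc. Amer. Math. Soc. 56 (1976), 145–151.
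- **[BDK]** J. Bretagnolle, D. Dacunha-Castelle and J.-L. Krivine, *Lois stables et espaces $L^p$*, Ann. Inst. H. Poincaré Sect. B 2 (1966), 231–259.
- **[BHV]** B. Bekka, P. de la Harpe and A. Valette, *Kazhdan's Property (T)*, Cambridge University Press, 2008.
- **[CF]** M. G. Cowling and J. J. F. Fournier, *Inclusions and noninclusion of spaces of convolution operators*, Trans. Amer. Math. Soc. 221 (1976), 59–95.
- **[CGZ]** Y. Choi, F. Ghahramani and Y. Zhang, *Approximate and pseudo-amenability of various classes of Banach algebras*, arXiv:0801.3415.
- **[CW]** R. R. Coifman and G. Weiss, *Transference Methods in Analysis*, CBMS Regional Conference Series 31, Amer. Math. Soc., 1977.
- **[D]** M. M. Day, *Convolutions, means, and spectra*, Illinois J. Math. 8 (1964), 100–111.
- **[E]** E. M. Elkiær, *Symmetrized pseudofunction algebras from $L^p$-representations and amenability of locally compact groups*, arXiv:2411.07710.
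- **[GT]** E. Gardella and H. Thiel, *Group algebras acting on $L^p$-spaces*, J. Fourier Anal. Appl. 21 (2015), 1310–1343; arXiv:1408.6136.
- **[Ha1]** C. D. Hardin, Jr., *Isometries on subspaces of $L^p$*, Indiana Univ. Math. J. 30 (1981), 449–465.
- **[Ha2]** C. D. Hardin, Jr., *On the spectral representation of symmetric stable processes*, J. Multivariate Anal. 12 (1982), 385–401.
- **[J]** B. E. Johnson, *Approximate diagonals and cohomology of certain annihilator Banach algebras*, Amer. J. Math. 94 (1972), 685–698.
- **[K]** S. Kolodynski, *Group invariant stable processes*, Ph.D. thesis, University of Tennessee, 2000.
- **[MS]** A. Marrakchi and M. de la Salle, *Isometric actions on $L_p$-spaces: dependence on the value of $p$*, arXiv:2001.02490.
- **[S]** R. Stokke, *Approximate diagonals and Følner conditions for amenable group and semigroup algebras*, Studia Math. 164 (2004), 139–159.
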